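\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools,bbm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dmu}{\,d\mu}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Existence and uniqueness for the HcscK equations in symplectic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
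\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} On abelian varieties and toric manifolds, Scarpa and Stoppa reduced Donaldson's hyperk\"ahler extension of the cscK equation to a fourth order equation for a convex function, depending on a ``Higgs tensor''. We prove uniqueness for every Higgs tensor, in every dimension. On abelian varieties and uniformly $K$-stable toric manifolds we prove existence when the Higgs tensor is small in any H\"older norm. The supremum norm cannot be used instead: in dimension at least two, Higgs tensors admitting no solution can be arbitrarily small in that norm, and on toric manifolds they are dense. In particular $K$-stability is not sufficient for solvability. Uniform $K$-stability does provide, for every Higgs tensor, a minimiser of a relaxed energy. We also determine exactly which Higgs tensors of one variable admit a solution on an abelian variety.
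\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. Scalar curvature is a moment map on the space of compatible almost complex structures, and Donaldson~\cite{Don03} suggested extending this picture to the cotangent bundle of that space, in the spirit of Hitchin's equations. Scarpa and Stoppa~\cite{SS20} carried out the extension in all dimensions, using the hyperk\"ahler metrics of Biquard and Gauduchon~\cite{BG}. The resulting moment map equations are the \emph{Hitchin-cscK (HcscK) equations}.

When $M$ is an abelian variety or a toric manifold, the invariant equations decouple in symplectic coordinates~\cite{SS}. The unknowns are a convex function $u$, the \emph{symplectic potential}, and a function $\xi$ with values in complex symmetric matrices, the \emph{Higgs tensor}. For a real positive definite matrix $G$ let $|\xi|_G$ be the operator norm of $G^{1/2}\xi G^{1/2}$, so that $|\xi|_G^2$ is the spectral radius of $\xi G\bar\xi G$. If $|\xi|_G<1$ set
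\begin{equation*}
H(G,\xi)=\left(\Id-\xi G\bar\xi G\right)^{\frac12}G^{-1}.
\end{equation*}
The complex and real moment map equations are
\begin{align}
\xi^{ab}_{,ab}&=0,\label{eq:complex}\\
H(D^2u,\xi)^{ab}_{,ab}&=-C,\label{eq:real}
\end{align}
where $C$ is a topological constant. We call $u$ \emph{admissible} for $\xi$ if $\sup|\xi|_{D^2u}<1$. Solutions of \eqref{eq:real} are always understood to be admissible, and we call $\xi$ \emph{solvable} if one exists. They are the critical points of the \emph{HK-energy} of~\cite{SS}, recalled in \eqref{eq:energy}.

The statement one would hope for is that, on an abelian variety or a uniformly $K$-stable toric manifold, \eqref{eq:real} has exactly one solution for every $\xi$ satisfying \eqref{eq:complex}, at least if some potential is admissible. We prove the uniqueness half of this statement, disprove the existence half, and establish two substitutes for it.

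\subsection{The abelian case}

Here $M=\bb{C}^n/(\bb{Z}^n+i\bb{Z}^n)$ and $C=0$. Potentials have the form $u=u_0+h$ with $u_0=\frac12|y|^2$ and $D^2u>0$, and both $h$ and $\xi$ are smooth functions on $\bb{T}^n=\bb{R}^n/\bb{Z}^n$.

The set of admissible potentials need not be convex. For this reason the uniqueness result of \cite[Corollary~1.7]{SS} assumes that the real and imaginary parts of $\xi$ are semidefinite, and it applies only to potentials with $\Tr(\xi D^2u\,\bar\xi D^2u)<1$. Existence is obtained in \cite[Theorem~1.10]{SS} for small $\xi$, by an argument that uses the $C^2$ norm.

\begin{theorem}\label{thm:abelian}
On the abelian variety $M$ the following hold.
\begin{enumerate}
\item[(i)] For every Higgs tensor, \eqref{eq:real} has at most one solution up to constants. A solution minimises the HK-energy among all admissible potentials.
\item[(ii)] For each $\gamma\in(0,1)$ there is $\kappa>0$ such that every Higgs tensor with $\|\xi\|_{C^{0,\gamma}}<\kappa$ is solvable.
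\item[(iii)] Let $n\geq2$, and let $\xi_0$ be a solution of \eqref{eq:complex} vanishing at some point, for instance $\xi_0=0$. For every $\varepsilon>0$ there is a solution $\xi$ of \eqref{eq:complex} with $\sup|\xi-\xi_0|<\varepsilon$ that is not solvable.
\end{enumerate}
\end{theorem}

When $\xi$ depends only on $t=y^1$, solvability can be decided completely. Write $G_g=\diag(g,1,\dots,1)$, and define
\begin{equation*}
I(t)=\{g>0:|\xi(t)|_{G_g}<1\},\qquad v(g,t)=H(G_g,\xi(t))^{11},\qquad v^*=\sup_t\inf_{g\in I(t)}v(g,t).
\end{equation*}
We will see that $v(\cdot,t)$ is strictly decreasing. Denote its inverse by $g(\cdot,t)$.

\begin{theorem}\label{thm:1d}
A Higgs tensor $\xi=\xi(y^1)$ is solvable if and only if every $I(t)$ is nonempty and
\begin{equation*}
\lim_{v\downarrow v^*}\int_0^1g(v,t)\,dt>1.
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:rank}
If $\xi=\xi(y^1)$ satisfies \eqref{eq:complex}, has rank at most one, and $\sup|\xi|_{\Id}<1$, then it is solvable. In particular, for $n=2$, the tensor
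$\xi=\left(\begin{smallmatrix}c&F\\F&F^2/c\end{smallmatrix}\right)$
is solvable whenever $c\neq0$ and $|F(y^1)|\leq|c|<\frac12$. The constant $\frac12$ is optimal.
\end{corollary}

The last assertion improves the constant $\frac3{10}$ of \cite[Theorem~1.11]{SS}.

\subsection{The toric case}

Let $M$ be toric, with Delzant polytope $P=\{\ell^r\geq0\}$, and let $u_P=\sum_r\ell^r\log\ell^r$. Potentials are the functions in $u_P+C^\infty(P)$ satisfying Guillemin's boundary conditions. Higgs tensors are those $\xi$ for which $D^2u_P\,\xi\,D^2u_P$ is smooth on $P$ \cite[Proposition~1.14]{SS}. With $d\mu$ the Lebesgue measure and $d\sigma$ the boundary measure of~\cite{Don02}, put
\begin{equation*}
\m{L}(f)=\int_{\partial P}f\,d\sigma-C\int_Pf\dmu,\qquad C=\sigma(\partial P)/\mu(P).
\end{equation*}
Fix $p_0\in P^\circ$. The manifold is \emph{uniformly $K$-stable} if $\m{L}$ vanishes on affine functions and, for some $\lambda_0>0$, we have $\m{L}(f)\geq\lambda_0\int_{\partial P}f\,d\sigma$ for all convex $f\in C^0(P)\cap C^\infty(P^\circ)$ with $f\geq f(p_0)=0$. This is equivalent to the existence of an invariant cscK metric, by work of Chen and Cheng~\cite{CC} and others; see~\cite{Apo}. In that case let $u_0$ be a cscK potential, and otherwise let $u_0=u_P$. Write $G_0=D^2u_0$, and let $\|\xi\|_\gamma$ be the $C^{0,\gamma}$ norm of the endomorphism $\xi G_0$ on $M$ (see Section~\ref{sec:small}).

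Uniform $K$-stability is necessary for solvability \cite[Theorem~1.16]{SS}. A converse for small Higgs tensors on surfaces is \cite[Theorem~1.18]{SS}. Scarpa~\cite{Sca23} later treated $C^2$-small deformations in every dimension, for a family of equations defined by convex spectral functions. Whether $K$-stability is sufficient for a general Higgs tensor is raised in \cite[Introduction]{Sca20}.

\begin{theorem}\label{thm:toric}
On a toric manifold $M$ the following hold.
\begin{enumerate}
\item[(i)] For every Higgs tensor, \eqref{eq:real} has at most one solution up to affine functions. A solution minimises the HK-energy among all admissible potentials.
\item[(ii)] If $M$ is uniformly $K$-stable, then for each $\gamma\in(0,1)$ there is $\kappa>0$ such that every Higgs tensor with $\|\xi\|_\gamma<\kappa$ is solvable.
\item[(iii)] Let $n\geq2$, and let $\xi_0$ be any Higgs tensor satisfying \eqref{eq:complex}. For every $\varepsilon>0$ there is a Higgs tensor $\xi$ satisfying \eqref{eq:complex}, with $\sup|\xi-\xi_0|_{G_0}<\varepsilon$, that is not solvable.
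\end{enumerate}
\end{theorem}

\begin{remark}
Taking $\xi_0=0$ in (iii) gives Higgs tensors with no solution on every toric manifold of dimension at least two, for which the reference potential is admissible. It also shows that \cite[Theorems~1.10 and~1.18]{SS}, which are worded in terms of the pointwise norm of $\xi$, must be read with the stronger norms used in their proofs. Part (iii) does not bear on the conjecture of~\cite{Sca23}, which concerns integrable deformations.
\end{remark}

Our main tool is a formula for the HK-energy density as a supremum of affine functions of $D^2u$. This formula makes sense for all convex functions, admissible or not. It defines the \emph{relaxed HK-energy}, for which there is an existence theorem with no restriction on $\xi$.

\begin{theorem}\label{thm:relaxed}
Let $M$ be an abelian variety or a uniformly $K$-stable toric manifold. For every Higgs tensor $\xi$ the relaxed HK-energy attains its minimum. If $\xi$ is solvable, every minimiser differs from the solution by an affine function. Thus $\xi$ is solvable if and only if some minimiser is an admissible symplectic potential.
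\end{theorem}

We do not prove regularity of these minimisers, and beyond Theorem~\ref{thm:1d} we have no explicit description of the set of solvable tensors. For $\xi=0$, toric uniqueness is due to Guan~\cite{Guan}, and weak minimisers were constructed by Zhou and Zhu~\cite{ZZ}; see also Berman~\cite{Ber} for their uniqueness. The proof of non-existence iterates laminations, a method familiar from counterexamples to endpoint elliptic estimates such as~\cite{CFM}.

\medbreak

Section~\ref{sec:dual} contains the dual formula and the proof of uniqueness. The existence results are proved in Section~\ref{sec:solutions} and the non-existence results in Section~\ref{sec:none}. Section~\ref{sec:relaxed} is devoted to Theorem~\ref{thm:relaxed}.

\section{A dual expression for the \textit{HK}-energy}\label{sec:dual}

We treat both cases together. Let $\Omega$ be $\bb{T}^n$ or $P$, and put $\m{L}=0$ on $\bb{T}^n$. We write $\pair AB=\Tr(AB)$ and $|A|$ for the Hilbert-Schmidt norm. On $\m{U}=\{(G,\xi):G>0,\ |\xi|_G<1\}$ consider the smooth functions $V=\re H$ and
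\begin{equation*}
\Phi(G,\xi)=-\log\det G+\Tr\rho(\xi G\bar\xi G),\qquad\rho(x)=1-\sqrt{1-x}+\log\frac{1+\sqrt{1-x}}2.
\end{equation*}
Up to normalisation, the HK-energy is
\begin{equation}\label{eq:energy}
\widehat{\m{F}}(u,\xi)=\m{L}(u)+\int_\Omega\Phi(D^2u,\xi)\dmu.
\end{equation}

As in~\cite{SS}, Takagi's factorisation gives $G^{1/2}\xi G^{1/2}=USU^\intercal$, with $U$ unitary and $S=\diag(s_i)$, $0\leq s_i\leq|\xi|_G$. Setting $Q=G^{-1/2}U$ and $r_i=\sqrt{1-s_i^2}$, we have
\begin{equation}\label{eq:normal}
G^{-1}=QQ^*,\qquad\xi=QSQ^\intercal,\qquad H=Q\diag(r_i)\,Q^*.
\end{equation}
So $H$ is Hermitian, $V$ is symmetric, and on $\m{U}$
\begin{equation}\label{eq:bounds}
V\geq\sqrt{1-|\xi|_G^2}\;G^{-1},\qquad\pair VG\leq n,\qquad|\Tr(\xi G)|\leq n.
\end{equation}

\subsection{The dual density}

For a positive definite Hermitian matrix $K$, let $\tau_i$ be the singular values of $K^{-1/2}\xi\bar K^{-1/2}$ and define
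\begin{equation*}
\Psi(K,\xi)=\log\det K+\sum_i\log\frac{1+\sqrt{1+\tau_i^2}}2.
\end{equation*}
The $\tau_i^2$ are the eigenvalues of $K^{-1}\xi\bar K^{-1}\bar\xi$. Hence for invertible $Q$
\begin{equation}\label{eq:covariance}
\Psi(QKQ^*,Q\xi Q^\intercal)=\Psi(K,\xi)+\log|\det Q|^2.
\end{equation}

\begin{lemma}\label{lem:hadamard}
Let $S=\diag(s_i)\geq0$ and $\psi(k,s)=\log\frac12(k+\sqrt{k^2+s^2})$. Then $\Psi(K,S)\leq\sum_i\psi(K_{ii},s_i)$, with equality when $K$ is diagonal.
\end{lemma}

\begin{proof}
The diagonal case is immediate. By continuity we may assume $S>0$. The numbers $\sigma_i=1/\tau_i$ are the singular values of $\bar K^{1/2}S^{-1}K^{1/2}$, and $\prod\tau_i=\det S/\det K$. Therefore
\begin{equation*}
\Psi(K,S)=\log\det(S/2)+\sum_i\arsinh\sigma_i.
\end{equation*}
Bhatia and Kittaneh~\cite{BK} proved that, for square matrices $A$ and $B$, the $j$-th largest singular value of $A^*B$ is at most the $j$-th largest eigenvalue of $\frac12(AA^*+BB^*)$. Take $A=S^{-1/2}\bar K^{1/2}$ and $B=S^{-1/2}K^{1/2}$, so that the latter matrix is $N=S^{-1/2}(\re K)S^{-1/2}$. Since $\arsinh$ is increasing and concave on $[0,\infty)$, we get
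\begin{equation*}
\sum_i\arsinh\sigma_i\leq\Tr\arsinh N\leq\sum_i\arsinh N_{ii}.
\end{equation*}
The second step is Jensen's inequality, each $N_{ii}$ being an average of the eigenvalues of $N$. Finally $N_{ii}=K_{ii}/s_i$ and $\log(s/2)+\arsinh(k/s)=\psi(k,s)$.
\end{proof}

For every real $G\geq0$ and every $\xi$, define
\begin{equation}\label{eq:relaxed}
\widetilde\Phi(G,\xi)=\sup_{K>0}\big(\Psi(K,\xi)+n-\pair KG\big).
\end{equation}
This function is convex and non-increasing in $G$.

\begin{proposition}\label{prop:dual}
On $\m{U}$ we have $\widetilde\Phi=\Phi$, the supremum is attained at $K=H(G,\xi)$, and $\partial_G\Phi=-V$. Moreover, for real symmetric $\dot G$,
\begin{equation}\label{eq:hessian}
\partial_G^2\Phi(\dot G,\dot G)\geq\sqrt{1-|\xi|_G^2}\;\Tr(G^{-1}\dot GG^{-1}\dot G).
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{eq:normal} and write $K=QK'Q^*$, so that $\pair KG=\Tr K'$. By \eqref{eq:covariance} and Lemma~\ref{lem:hadamard},
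\begin{equation*}
\Psi(K,\xi)+n-\pair KG\leq-\log\det G+\sum_i\big(\psi(K'_{ii},s_i)+1-K'_{ii}\big).
\end{equation*}
Since $\partial_k\psi=(k^2+s^2)^{-1/2}$, the $i$-th summand is largest at $K'_{ii}=r_i$, where it equals $\rho(s_i^2)$. Equality holds throughout for $K'=\diag(r_i)$, that is for $K=H$. Thus $\Phi(\cdot,\xi)$ is touched from below at $G$ by an affine function with gradient $-V$, which proves the first assertions.

The bound \eqref{eq:hessian} is a quantitative form of the computation in \cite[\S4]{SS}. By \eqref{eq:normal} we have $HGH+\xi G\bar\xi=G^{-1}$. Differentiate this identity in $G$, and write $\dot H=QXQ^*$ and $R=Q^*\dot GQ$. We find
\begin{equation*}
(r_i+r_j)X_{ij}=-(1+r_ir_j)R_{ij}-s_is_j\bar R_{ij}.
\end{equation*}
Using $s_is_j\leq1-\frac12(r_i^2+r_j^2)$, we conclude that
\begin{equation*}
\partial_G^2\Phi(\dot G,\dot G)=-\Tr(XR)\geq\sum_{i,j}\frac{1+r_ir_j-s_is_j}{r_i+r_j}|R_{ij}|^2\geq\sum_{i,j}\frac{r_i+r_j}2|R_{ij}|^2.
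\end{equation*}
This gives \eqref{eq:hessian}, because $\sum|R_{ij}|^2=\Tr(G^{-1}\dot GG^{-1}\dot G)$.
\end{proof}

Put $m(t)=\min(t,t^2)$. In the next statement the segment from $G$ to $G'$ is allowed to leave the admissible set.

\begin{corollary}\label{cor:monotone}
For every compact $\m{U}_0\subset\m{U}$ there is $c>0$ such that, if $(G,\xi)\in\m{U}_0$ and $(G',\xi)\in\m{U}$, then
\begin{equation*}
\pair{V(G,\xi)-V(G',\xi)}{G'-G}\geq c\,m(|G'-G|).
\end{equation*}
\end{corollary}

\begin{proof}
Let $d=G'-G\neq0$. The function $\chi(t)=\widetilde\Phi(G+td,\xi)$ is convex on $[0,1]$, and the left hand side is $\chi'(1)-\chi'(0)$. Choose $a\in(0,1)$ such that the closed $a$-neighbourhood of $\m{U}_0$ lies in $\m{U}$, and put $t_0=\min(1,a/|d|)$. By convexity and \eqref{eq:hessian}, we have $\chi'(1)-\chi'(0)\geq\chi'(t_0)-\chi'(0)\geq c't_0|d|^2\geq c'a\,m(|d|)$, where $c'>0$ depends only on $\m{U}_0$.
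\end{proof}

\subsection{Uniqueness}

An admissible $u$ solves \eqref{eq:real} if and only if
\begin{equation}\label{eq:weak}
\int_\Omega\pair{V(D^2u,\xi)}{D^2f}\dmu=\m{L}(f)\qquad\text{for all }f\in C^\infty(\Omega).
\end{equation}
On $\bb{T}^n$ this is clear. On $P$ it follows from the integration by parts formula \cite[Lemma~5.1]{SS}, which also shows that a solution satisfies \eqref{eq:weak} for convex $f\in C^0(P)\cap C^\infty(P^\circ)$. In both cases the difference of two potentials lies in $C^\infty(\Omega)$.

\begin{proof}[Proof of Theorems~\ref{thm:abelian}(i) and~\ref{thm:toric}(i)]
Let $u$ and $u'$ be solutions, with Hessians $G$ and $G'$. Applying \eqref{eq:weak} to both, with $f=u'-u$, gives
\begin{equation*}
\int_\Omega\pair{V(G,\xi)-V(G',\xi)}{G'-G}\dmu=0.
\end{equation*}
By Corollary~\ref{cor:monotone} the integrand is positive wherever $G\neq G'$. So $u'-u$ is affine, and hence constant in the periodic case.

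If $u'$ is only admissible, Proposition~\ref{prop:dual} gives $\Phi(G',\xi)\geq\Phi(G,\xi)-\pair{V(G,\xi)}{G'-G}$. Integrating and using \eqref{eq:weak}, we obtain $\widehat{\m{F}}(u',\xi)\geq\widehat{\m{F}}(u,\xi)$.
\end{proof}

\section{Solutions of the HcscK system}\label{sec:solutions}

\subsection{Small Higgs tensors}\label{sec:small}

Let $u_0$ be the flat or cscK potential. It defines a complex structure $J_0$ and a metric
$g_0=(G_0)_{ab}\,dy^ady^b+(G_0^{-1})^{ab}\,dw_adw_b$
on $M$, where the $w_a$ are angle coordinates. We identify $C^\infty(\Omega)$ with the invariant smooth functions on $M$. For a matrix-valued function $A$, let $\|A\|_\gamma$ be the $C^{0,\gamma}(M,g_0)$ norm of the endomorphism $A^a_b\,\partial_{y^a}\otimes dy^b$. We take this norm to be submultiplicative. For Higgs tensors we write $\|\xi\|_\gamma$ in place of $\|\xi G_0\|_\gamma$; it is finite by the boundary condition. On $\bb{T}^n$ these are ordinary H\"older norms.

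Write $u=u_0+h$, with $h$ orthogonal to the affine functions in $C^\infty(\Omega)$, and put $\|h\|=\|h\|_{C^{2,\gamma}(M)}$. Below, $\Lambda$ denotes constants depending only on $M$ and $\gamma$.

A toric manifold is covered by charts attached to the vertices of $P$. In such a chart the $y^a$ are the functions $\ell^r$ vanishing at the vertex, and $z_a=\sqrt{y^a}\,e^{iw_a/2}$ are smooth coordinates on $M$. We work on fixed compact invariant subsets of the charts whose interiors cover $M$. The derivative $h_a=\partial h/\partial y^a$ at $z$ equals $\frac12\partial^2h/\partial(\operatorname{Im}z_a)^2$ evaluated at $(|z_1|,\dots,|z_n|)$, and this point is a Lipschitz function of $z$. Together with the chain rule
\begin{equation}\label{eq:chain}
\nabla^2h=h_{ab}\,dy^ady^b+h_a\nabla^2y^a,
\end{equation}
this gives the following bounds, which are trivial in the periodic case:
\begin{equation}\label{eq:hardy}
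\|h_a\|_{C^{0,\gamma}(M)}+\|G_0^{-1}D^2h\|_\gamma\leq\Lambda\|h\|.
\end{equation}

\begin{lemma}\label{lem:apriori}
There are $\varepsilon_0,\Lambda_0>0$ such that every solution with $\|h\|,\|\xi\|_\gamma\leq\varepsilon_0$ satisfies $\|h\|\leq\Lambda_0\|\xi\|_\gamma^2$.
\end{lemma}

\begin{proof}
Set $A=G_0^{-1}D^2h$ and $Z=\xi G_0$. Expanding in power series, we have
\begin{equation*}
HG_0=\big(\Id-Z(\Id+A)\bar Z(\Id+A)\big)^{\frac12}(\Id+A)^{-1}=\Id-A+R,
\end{equation*}
where $\|R\|_\gamma\leq\Lambda(\|h\|^2+\|\xi\|_\gamma^2)$ by \eqref{eq:hardy}. Let $T=G_0\re R$, regarded as the symmetric tensor $T_{ab}\,dy^ady^b$. Subtracting from \eqref{eq:weak} the same identity for $(u_0,0)$, we get
\begin{equation}\label{eq:linear}
\int_\Omega\Tr\big(G_0^{-1}(D^2h-T)G_0^{-1}D^2f\big)\dmu=0\qquad\text{for all }f\in C^\infty(\Omega).
\end{equation}

Consider the operator $\m{D}f=\nabla^2f-J_0^*\nabla^2f$ on $M$. The tensors $\nabla^2y^a$ are $J_0$-invariant, since the $y^a$ are (local) Killing potentials. So for invariant $f$, \eqref{eq:chain} shows that $\m{D}f$ is $f_{ab}\,dy^ady^b$ minus its $J_0$-image. That image involves only the $dw_a$, and is therefore orthogonal to all tensors in the $dy^a$. Hence \eqref{eq:linear} says that $\m{D}^*\m{D}h=2\m{D}^*T$ when tested on invariant functions, and so, by averaging, on all functions.

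The operator $\m{D}^*\m{D}$ is elliptic on $M$, and its invariant kernel consists of the affine functions. The Schauder estimate gives $\|h\|\leq\Lambda\|R\|_\gamma\leq\Lambda(\|h\|^2+\|\xi\|_\gamma^2)$. For small $\varepsilon_0$ the term $\|h\|^2$ is absorbed.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $\varepsilon_0$ be sufficiently small and fix $\xi$ with $\|\xi\|_\gamma\leq\varepsilon_0$. The pairs $(t,h)$ such that $t\in[0,1]$, $\|h\|\leq\varepsilon_0$, and $u_0+h$ is a solution for $t\xi$ form a compact set in the $C^\infty$ topology. Each of them extends to a continuous path of solutions for nearby $t$.
\end{lemma}

\begin{proof}
We first write the energy, on a closed manifold, as the integral of a smooth function $E_t$ of the $2$-jet of an unknown $\varphi$, with an elliptic Euler-Lagrange equation. In the periodic case we take $\varphi=h$ and $E_t=\Phi(\Id+D^2h,t\xi)$, and ellipticity is \eqref{eq:hessian}.

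In the toric case we pass to a fixed complex structure. Let $v$ and $v_0$ be the Legendre transforms of $u$ and $u_0$. It is standard~\cite{Don02,Apo} that $\varphi=v-v_0$ is a smooth invariant K\"ahler potential on $M$, that all such potentials arise in this way, and that $\dot\varphi=-\dot u$ at corresponding points. In a vertex chart the holomorphic coordinates are $\zeta_a=e^{(u_a+iw_a)/2}$. With $p_a=\partial v/\partial\zeta_a$ and $g=(\partial^2v/\partial\zeta_a\partial\bar\zeta_b)$, we have
\begin{equation*}
y^a=\zeta_ap_a,\qquad(G^{-1})^{ab}=\zeta_a\,g_{a\bar b}\,\bar\zeta_b.
\end{equation*}
Let $\zeta^0$ and $p^0$ be the same quantities for $u_0$. Then $\zeta_a=\zeta_a^0e^{h_a/2}$ and $p_a=p_a^0e^{-h_a/2}$, and the quotients $\zeta_a^0/z_a$ and $p_a^0/\bar z_a$ are smooth. Since $z_a\,dh_a=d(\partial h/\partial\bar z_a)-h_a\,dz_a$, it follows from \eqref{eq:hardy} that $\zeta-\zeta^0$ and $p-p^0$ are $O(\|h\|)$ in $C^{1,\gamma}$. So $\varphi$ is bounded in $C^{2,\gamma}$, and $g$ is uniformly equivalent to the reference metric.

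The $a$-th row of $(D^2u_P)^{-1}$ is divisible by $y^a$. Hence $\xi^{ab}=y^ay^b\theta_{ab}(y)$ with $\theta$ smooth on $P$, and we extend $\theta$ smoothly to $\bb{R}^n$. The matrix $\xi G\bar\xi G$ is similar to $\alpha\,\bar g^{-1}\bar\alpha\,g^{-1}$, where
\begin{equation*}
\alpha_{ab}=p_ap_b\,\theta_{ab}\big(\re(\zeta_1p_1),\dots,\re(\zeta_np_n)\big)
\end{equation*}
is a smooth function of the $1$-jet of $v$. Using an invariant partition of unity, we can thus write $\int\Tr\rho(t^2\xi G\bar\xi G)\dmu$ as the integral over $M$ of a smooth, torus-invariant function of the $2$-jet of $\varphi$. The second derivatives of this function with respect to $g$ are $O(\varepsilon_0^2)$.

The rest of \eqref{eq:energy} is the Mabuchi energy, up to normalisation~\cite{Don02}. By the formula in~\cite{Chen}, this is $\int\log(\omega_\varphi^n/\omega_0^n)\,\omega_\varphi^n$ plus terms $\int\varphi\,\omega_\varphi^j\wedge\beta_j$ with fixed forms $\beta_j$. Along a rank-one line $g+s\,\eta\eta^*$ the integrands of the latter terms are affine in $s$. The first integrand has second derivative $|\eta|_g^4\,\omega_\varphi^n$ at $s=0$. So for small $\varepsilon_0$ the total integrand $E_t$ satisfies a uniform Legendre-Hadamard condition. The Euler-Lagrange expression of an invariant $\varphi$ is invariant, so it vanishes exactly when $u$ solves \eqref{eq:real}.

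In both cases the equation reads locally $\partial_i\partial_jE^{ij}-\partial_iE^i+E^0=0$, where $E^{ij}$, $E^i$ and $E^0$ are smooth functions of $t$ and the $2$-jet of $\varphi$. Differentiating once, we see that $\partial_k\varphi$ solves a linear, uniformly elliptic equation in double divergence form. Its coefficients and its data are bounded in $C^{0,\gamma}$. Schauder estimates then bound $\varphi$ in $C^{3,\gamma}$, and by iteration in every $C^k$, with constants depending on $\xi$. This proves compactness.

At a solution, the linearised operator is elliptic and self-adjoint. On invariant functions its quadratic form is $\int\partial_G^2\Phi(D^2f,D^2f)\dmu$, so by \eqref{eq:hessian} its invariant kernel consists of the affine functions of $y$. For nearby $t$, the implicit function theorem in $C^{4,\gamma}$ solves the equation up to an element of this kernel. Adding an affine function to $u$ does not change the energy. So the Euler-Lagrange expression of any invariant $\varphi$ is orthogonal to the affine functions of its own coordinates $y$, which are close to those of the given solution. This forces the kernel element to vanish. Elliptic regularity gives smoothness and continuous dependence in $C^\infty$.
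\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:abelian}(ii) and~\ref{thm:toric}(ii)]
Choose $\kappa\leq\varepsilon_0$ with $\Lambda_0\kappa^2<\varepsilon_0$, and let $\|\xi\|_\gamma<\kappa$. Consider the set of $t\in[0,1]$ for which $t\xi$ has a solution with $\|h\|\leq\varepsilon_0$. It contains $0$, and it is closed by Lemma~\ref{lem:continuity}. By Lemma~\ref{lem:apriori} such solutions satisfy $\|h\|<\varepsilon_0$, so Lemma~\ref{lem:continuity} shows that the set is also open.
\end{proof}

\subsection{Translation-invariant solutions}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
By uniqueness, the Hessian of a solution is invariant under translations in $y^2,\dots,y^n$. By periodicity it then equals $G_{g(t)}$ for a function $g$ with $\int_0^1g\,dt=1$. Equation \eqref{eq:real} says that $v(g(t),t)$ is constant. Conversely, any smooth periodic $g(t)\in I(t)$ with these two properties gives a solution.

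Assume that every $I(t)$ is nonempty. The norm $|\xi|_{G_g}$ is non-decreasing in $g$, so $I(t)$ is an open interval with left endpoint $0$. We have $\partial_gv<0$ by \eqref{eq:hessian}, and $v\to\infty$ as $g\to0$ by \eqref{eq:bounds}. So $v(\cdot,t)$ is a diffeomorphism onto an interval $(v_*(t),\infty)$. The function $v_*$ is an infimum of continuous functions defined on open sets. It is therefore upper semicontinuous, and attains its maximum $v^*$.

It follows that the possible values of the constant are exactly the numbers $v>v^*$. For these, $g(v,t)$ is smooth. The integral $\int_0^1g(v,t)\,dt$ is continuous and strictly decreasing in $v$, and it tends to $0$ as $v\to\infty$. It takes the value $1$ exactly under the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
By \eqref{eq:complex}, $\xi^{11}$ is a constant $c$. At each point write $\xi=zz^\intercal$ and $b=\sum_{a\geq2}|z_a|^2$, so that $|z_1|^2=|c|$ and, by hypothesis, $|c|+b<1$. With $s=|\xi|_{G_g}=|c|g+b$, we find
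\begin{equation*}
v(g,t)=\frac1g-\frac{|c|\,s}{1+\sqrt{1-s^2}}.
\end{equation*}
If $c=0$ then $u_0$ is a solution. Otherwise, letting $s\to1$ gives $v_*(t)=|c|b/(1-b)\leq b<1-|c|$, while $v(1,t)>1-|c|$. So $v^*<1-|c|$ and $g(1-|c|,t)>1$ for all $t$, and Theorem~\ref{thm:1d} applies.

In the two-dimensional example $b=|F|^2/|c|\leq|c|$, so $|c|<\frac12$ suffices. If $F\equiv c$ and $|c|\geq\frac12$, then $I(t)\subset(0,1)$ and there is no solution.
\end{proof}

\section{Higgs tensors without solutions}\label{sec:none}

The idea is to modify $\xi$ in nested thin slabs, facing alternately in two directions. Each pair of slabs multiplies an eigenvalue of $D^2u$ by a fixed factor, while $\xi$ stays small. Once this eigenvalue is large, one more slab is incompatible with admissibility. We will prove the following local statement.

\begin{proposition}\label{prop:none}
Let $n\geq2$, and let $\xi_0$ be a Higgs tensor vanishing at the centre of a coordinate ball $B$ contained in the interior of $\Omega$. For every $\varepsilon>0$ there is a real symmetric $Y\in C_c^\infty(B)$, with $Y^{ab}_{,ab}=0$ and $\sup|Y|<\varepsilon$, such that $\xi_0+Y$ is not solvable.
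\end{proposition}

\subsection{Thin slabs}

Let $B'$ be an open cube centred at the origin, and write $y=(y^1,y')$. For $p\in C_c^\infty(B')$ and small $\delta>0$, put $p_\delta(y)=p(y^1/\delta,y')$. In this section $O(\delta)$ refers to the supremum norm, with a constant that may depend on everything except $\delta$. We write $e_{ab}$ for the elementary matrices.

\begin{lemma}\label{lem:slab}
For every $p\in C_c^\infty(B')$ there are $\phi\in C_c^\infty(B')$, depending on $\delta$, with $D^2\phi=p_\delta\,e_{11}+O(\delta)$. For every real symmetric $X\in C_c^\infty(B')$ with $X^{11}=0$ there are real symmetric $Y\in C_c^\infty(B')$, depending on $\delta$, with $Y^{ab}_{,ab}=0$ and $Y=X_\delta+O(\delta)$.
\end{lemma}

\begin{proof}
Fix a cutoff function $\chi(y^1)$ equal to $1$ near $0$, and set
\begin{equation*}
\phi=\m{I}p=\chi(y^1)\int_{-\infty}^{y^1}(y^1-t)\,p(t/\delta,y')\,dt.
\end{equation*}
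The integral, its first $y^1$-derivative, and all their $y'$-derivatives are $O(\delta)$. Its second $y^1$-derivative is $p_\delta$. This proves the first claim. For the second, apply $\m{I}$ entrywise and take $Y=\partial_1^2\,\m{I}X-(\partial_a\partial_b\,\m{I}X^{ab})\,e_{11}$. Then $Y^{ab}_{,ab}=0$, and the last term is $O(\delta)$ because $X^{11}=0$.
\end{proof}

From now on $\beta\in C_c^\infty(B')$ takes values in $[0,1]$, and equals $1$ on at least half of its support, by measure. The support $\Sigma_\delta$ of $\beta_\delta$ has measure $|\Sigma_\delta|$ proportional to $\delta$. We will use the elementary inequality
\begin{equation}\label{eq:young}
et\leq\frac c2\,m(t)+\frac{e^2}{2c}\qquad\text{for }t\geq0,\ 0\leq e\leq\frac c2.
\end{equation}

\subsection{Increasing an eigenvalue}

Suppose that Proposition~\ref{prop:none} fails. Let $\m{X}$ be the set of all tensors $\xi_0+Y$ with $Y$ as in its statement, so that every $\xi\in\m{X}$ has a solution $u_\xi$. After a linear change of coordinates, and after decreasing $\varepsilon$ and shrinking $B$, we may assume that $D^2u_{\xi_0}=\Id$ at the centre of $B$ and that $|\xi_0|<\varepsilon/4$ on $B$. Let $\m{K}$ be the closure of
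\begin{equation*}
\{(D^2u_\xi(y),\xi(y)):\xi\in\m{X},\ y\in B\}.
\end{equation*}
In particular $(\Id,0)\in\m{K}$.

\begin{lemma}\label{lem:move}
Let $(\Gamma(s),X(s))$, $s\in[0,1]$, be a smooth path in $\m{U}$, with $X$ real and $|X|\leq\varepsilon/4$. Suppose that, for some index $j$, we have $\Gamma(s)-\Gamma(0)\in\bb{R}\,e_{jj}$, and that $X^{jj}$ and $V(\Gamma,X)^{jj}$ are constant. If the initial point of the path lies in $\m{K}$, then so does the final point.
\end{lemma}

\begin{proof}
We may take $j=1$. Here $c$ and $\Lambda$ denote constants depending only on the path. Given a small $\eta>0$, choose $\xi\in\m{X}$ and a cube $B'\subset B$, which we centre at the origin, such that $G=D^2u_\xi$ satisfies $|G-\Gamma(0)|+|\xi-X(0)|<\eta$ on $B'$. Lemma~\ref{lem:slab} provides $\phi$, $Y$ and $W$, compactly supported in $B'$, with $Y^{ab}_{,ab}=W^{ab}_{,ab}=0$ and
\begin{gather*}
D^2\phi=\Gamma(\beta_\delta)-\Gamma(0)+O(\delta),\qquad Y=X(\beta_\delta)-X(0)+O(\delta),\\
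W=V(\Gamma(\beta_\delta),X(\beta_\delta))-V(\Gamma(0),X(0))+O(\delta).
\end{gather*}
Put $\tilde G=G+D^2\phi$, $\xi'=\xi+Y$ and $\tilde V=V(G,\xi)+W$. For small $\delta$ we have $\xi'\in\m{X}$. On $B'$ the pair $(\tilde G,\xi')$ is within $\eta+O(\delta)$ of $(\Gamma(\beta_\delta),X(\beta_\delta))$, so it lies in a compact subset of $\m{U}$ depending only on the path. The error $\m{E}=\tilde V-V(\tilde G,\xi')$ vanishes outside $B'$, is $O(\delta)$ on $B'\setminus\Sigma_\delta$, and is at most $\Lambda\eta+O(\delta)$ on $\Sigma_\delta$.

Let $G'=D^2u_{\xi'}$ and $d=G'-\tilde G$, which is the Hessian of a function in $C^\infty(\Omega)$. Both $\tilde V$ and $V(G',\xi')$ satisfy the identity in \eqref{eq:weak}. Hence
\begin{equation*}
\int_\Omega\pair{V(\tilde G,\xi')-V(G',\xi')}d\dmu=-\int_{B'}\pair{\m{E}}d\dmu.
\end{equation*}
By Corollary~\ref{cor:monotone}, the integrand on the left is non-negative everywhere and is at least $c\,m(|d|)$ on $B'$. Using \eqref{eq:young} we get
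\begin{equation*}
\int_{B'}m(|d|)\dmu\leq c^{-2}\int_{B'}|\m{E}|^2\dmu\leq\Lambda\eta^2|\Sigma_\delta|+O(\delta^2).
\end{equation*}
So for small $\delta$ there is a point where $\beta_\delta=1$ and $|d|\leq\Lambda\eta$. At this point $(G',\xi')$ is within $\Lambda\eta$ of $(\Gamma(1),X(1))$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cycle}
There are arbitrarily large $\lambda$ with $(\diag(\lambda^{-1},\lambda,1,\dots,1),0)\in\m{K}$.
\end{lemma}

\begin{proof}
For $\Gamma=\diag(g_1,g_2,1,\dots,1)$ and $X=F(e_{12}+e_{21})$, we have
\begin{equation*}
|X|_\Gamma^2=g_1g_2F^2,\qquad V^{jj}=\frac{\sqrt{1-g_1g_2F^2}}{g_j}\quad(j=1,2).
\end{equation*}
Let $q(F)\in(0,1]$ be the positive root of $q^2=1-qF^2$. If $g_1g_2=q(F)$, then $(\Gamma,X)\in\m{U}$, and $V^{11}=g_2$, $V^{22}=g_1$. Fix $F_0=\varepsilon/8$ and put $q_0=q(F_0)<1$.

Start from a point $(g_1,g_2,F)=(\lambda^{-1},\lambda,0)$ of $\m{K}$. First raise $F$ to $F_0$, keeping $g_2=\lambda$ and $g_1=q(F)/\lambda$. Lemma~\ref{lem:move} applies to this path with $j=1$. Then lower $F$ to $0$, keeping $g_1=q_0/\lambda$ and $g_2=q(F)/g_1$. Lemma~\ref{lem:move} applies with $j=2$. We arrive at $(q_0/\lambda,\lambda/q_0,0)$, so $\lambda$ has been replaced by $\lambda/q_0$. Now iterate, starting from $\lambda=1$.
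\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
We derive a contradiction from Lemma~\ref{lem:cycle}. Let $F_0=\varepsilon/8$, and choose $\Gamma=\diag(\lambda^{-1},\lambda,1,\dots,1)$ with $(\Gamma,0)\in\m{K}$ and $F_0\lambda>2n$. Now $c$ and $\Lambda$ depend only on $\Gamma$. For small $\eta$, choose $\xi\in\m{X}$ and a cube $B'\subset B$ on which $G=D^2u_\xi$ satisfies $|G-\Gamma|+|\xi|<\eta$. By Lemma~\ref{lem:slab} there is $Y=F_0\beta_\delta\,e_{22}+O(\delta)$, supported in $B'$, with $Y^{ab}_{,ab}=0$. For small $\delta$ the tensor $\xi'=\xi+Y$ lies in $\m{X}$.

Write $G'=D^2u_{\xi'}$, $d=G'-G$, $V=V(G,\xi)$ and $V'=V(G',\xi')$. By \eqref{eq:weak}, the function $\pair{V-V'}d$ has integral zero. We bound it from below on three regions.
\begin{itemize}
\item Outside $B'$ we have $\xi'=\xi$, so it is non-negative by Corollary~\ref{cor:monotone}.
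\item On $B'\setminus\Sigma_\delta$ we have $V=V(G,\xi')+O(\delta)$. By Corollary~\ref{cor:monotone} and \eqref{eq:young}, it is at least $\frac c2m(|d|)-O(\delta^2)$.
\item On $\Sigma_\delta$ it is at least $\pair V{G'}-\pair VG-\pair{V'}{G'}\geq c|G'|-2n$, by \eqref{eq:bounds}.
\end{itemize}
For small $\delta$ it follows that
\begin{equation*}
\int_{\Sigma_\delta}|G'|\dmu+\int_{B'\setminus\Sigma_\delta}m(|d|)\dmu\leq\Lambda|\Sigma_\delta|,
\end{equation*}
and in particular $\int_{B'}|d|\dmu=O(\delta^{1/2})$. Since $d$ is a Hessian and $Y^{ab}_{,ab}=0$, we have $\int\pair Yd\dmu=0$. Hence
\begin{equation*}
F_0\int\beta_\delta\,G_{22}\dmu=F_0\int\beta_\delta\,G'_{22}\dmu+O(\delta^{3/2}).
\end{equation*}
The left hand side is at least $\frac12F_0(\lambda-\eta)|\Sigma_\delta|$. On the other hand $|\Tr(\xi'G')|\leq n$ by \eqref{eq:bounds}, which gives $F_0\beta_\delta G'_{22}\leq n+(\eta+O(\delta))|G'|$ on $\Sigma_\delta$. Dividing by $|\Sigma_\delta|$ and letting $\delta\to0$, we find $\frac12F_0(\lambda-\eta)\leq n+\Lambda\eta$. For small $\eta$ this contradicts the choice of $\lambda$.
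\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:abelian}(iii) and~\ref{thm:toric}(iii)]
The abelian case follows at once from Proposition~\ref{prop:none}. In the toric case it remains to create an interior zero of $\xi_0$ by a small perturbation preserving \eqref{eq:complex}.

The matrix $G_0^{-1}$ vanishes at the vertices of $P$, while $G_0\xi_0G_0$ is smooth on $P$. So $|\xi_0|_{G_0}$ tends to $0$ at the vertices, and we can choose $y_0\in P^\circ$ where it is as small as we like. Take affine coordinates with $y_0=0$ and $G_0(0)=\Id$.

For $\phi\in C_c^\infty(\bb{R}^n)$, the tensor $\phi_{22}\,e_{11}-\phi_{11}\,e_{22}$ satisfies \eqref{eq:complex}. It equals $e_{11}$ at the origin if $\phi=\frac12(y^2)^2$ near the origin. Taking rotations and complex linear combinations, we obtain a compactly supported solution $Y$ of \eqref{eq:complex} with $Y(0)=-\xi_0(0)$ and $\sup|Y|\leq\Lambda|\xi_0(0)|$, where $\Lambda$ depends only on $n$. Replacing $Y(y)$ by $Y(y/a)$ for small $a$, we may assume that $Y$ is supported in a region of $P^\circ$ where $G_0\leq2\cdot\Id$. Then $\xi_0+Y$ vanishes at $y_0$ and $\sup|Y|_{G_0}$ is as small as we like. Now apply Proposition~\ref{prop:none} to $\xi_0+Y$.
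\end{proof}

\section{The relaxed \textit{HK}-energy}\label{sec:relaxed}

In the periodic case let $\m{C}$ be the set of convex functions $u$ with $u-u_0$ periodic. In the toric case let $\m{C}$ be the set of lower semicontinuous convex functions on $P$ that are finite on $P^\circ$ and integrable on $\partial P$. For $u\in\m{C}$ let $\mathbf{D}^2u$ be the Hessian measure in the interior of $\Omega$, and let $D^2u$ be the density of its absolutely continuous part. With $\widetilde\Phi$ as in \eqref{eq:relaxed}, the relaxed HK-energy is
\begin{equation*}
\widetilde{\m{F}}(u,\xi)=\m{L}(u)+\int_\Omega\widetilde\Phi(D^2u,\xi)\dmu.
\end{equation*}
By Proposition~\ref{prop:dual} it agrees with $\widehat{\m{F}}$ on admissible potentials.

In the toric case, any $u\in\m{C}$ can be approximated by convex functions $f_j\in C^\infty(P)$, obtained by mollifying the dilations $u(p_0+s(y-p_0))$ as $s\uparrow1$. By monotone convergence we can arrange that $f_j\to u$ locally uniformly in $P^\circ$, in $L^1(P)$, and in $L^1(\partial P)$. In the periodic case we simply mollify. If $u$ is a solution and $V=V(D^2u,\xi)$, then \eqref{eq:weak} and the weak convergence of Hessians give
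\begin{equation}\label{eq:extended}
\int\pair V{\mathbf{D}^2u'}-\int\pair V{D^2u}\dmu\leq\m{L}(u')-\m{L}(u)\qquad\text{for all }u'\in\m{C}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
\emph{Lower bound.} Applied to the solution $(u_0,0)$, \eqref{eq:extended} gives $\int\pair{G_0^{-1}}{\mathbf{D}^2u}\leq\m{L}(u)+\Lambda$ for all $u\in\m{C}$. Take $K=\varepsilon G_0^{-1}$ in \eqref{eq:relaxed} and use $\Psi\geq\log\det K$. For every measurable set $E$ and every $\varepsilon\in(0,1)$ we get
\begin{equation}\label{eq:lower}
\int_E\widetilde\Phi(D^2u,\xi)\dmu\geq-\int_E\big|\log\det(\varepsilon G_0^{-1})\big|\dmu-\varepsilon\,(\m{L}(u)+\Lambda).
\end{equation}
The function $\log\det G_0$ is integrable. So $\widetilde{\m{F}}$ is well defined, and $\widetilde{\m{F}}\geq\frac12\m{L}-\Lambda'$ for a constant $\Lambda'$. Moreover $\widetilde{\m{F}}(u_0,\xi)<\infty$, since $\widetilde\Phi(G_0,\xi)\leq\Phi(tG_0,\xi)$ for a small constant $t>0$.

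\emph{Compactness.} Let $u_j$ be a minimising sequence, so that $\m{L}(u_j)$ is bounded. In the periodic case the $u_j$ are locally uniformly Lipschitz, and after adding constants a subsequence converges locally uniformly to some $u\in\m{C}$.

In the toric case we argue as in \cite[\S5]{Don02}. By the approximation above and uniform $K$-stability, we can subtract affine functions so that $u_j\geq u_j(p_0)=0$ and $\int_{\partial P}u_j\,d\sigma$ is bounded. The inequality $u_j(p_0+s(y-p_0))\leq u_j(y)$, for $y\in\partial P$ and $s\in[0,1]$, shows that the integral of $u_j$ outside the $s$-dilate of $P$ is $O(1-s)$. So a subsequence converges locally uniformly and in $L^1(P)$ to a convex function $u$, which we extend to $\partial P$ by radial limits. The same inequality gives $\int_{\partial P}u\,d\sigma\leq\liminf\int_{\partial P}u_j\,d\sigma$. In both cases, then, $u\in\m{C}$ and $\m{L}(u)\leq\liminf\m{L}(u_j)$.

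\emph{Lower semicontinuity.} Fix $N>0$ and $\varepsilon\in(0,1)$. Choose a measurable function $K>0$, with values in a countable dense set of Hermitian matrices, such that almost everywhere
\begin{equation*}
\Psi(K,\xi)+n-\pair K{D^2u}\geq\min(\widetilde\Phi(D^2u,\xi),N)-\varepsilon.
\end{equation*}
By Lusin's theorem there is a compact set $E$ in the interior of $\Omega$, with $\mu(\Omega\setminus E)$ arbitrarily small, on which $K$ is continuous and the singular part of $\mathbf{D}^2u$ vanishes. The positive measures $\mathbf{D}^2u_j$ converge weakly to $\mathbf{D}^2u$, and $E$ is compact. Hence $\limsup\int_E\pair K{D^2u_j}\dmu\leq\int_E\pair K{D^2u}\dmu$, and by \eqref{eq:relaxed}
\begin{equation*}
\liminf_j\int_E\widetilde\Phi(D^2u_j,\xi)\dmu\geq\int_E\big(\min(\widetilde\Phi(D^2u,\xi),N)-\varepsilon\big)\dmu.
\end{equation*}
On $\Omega\setminus E$ we use \eqref{eq:lower}. Letting $\mu(\Omega\setminus E)\to0$, then $\varepsilon\to0$, and finally $N\to\infty$, we obtain $\widetilde{\m{F}}(u,\xi)\leq\liminf\widetilde{\m{F}}(u_j,\xi)$. So $u$ is a minimiser.

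\emph{Comparison with solutions.} Now let $u$ be a solution, with $G=D^2u$ and $V=V(G,\xi)$. Let $u'\in\m{C}$, write $G'=D^2u'$, and let $\nu$ be the singular part of $\mathbf{D}^2u'$. By \eqref{eq:extended},
\begin{equation*}
\widetilde{\m{F}}(u',\xi)-\widetilde{\m{F}}(u,\xi)\geq\int_\Omega\big(\widetilde\Phi(G',\xi)-\Phi(G,\xi)+\pair V{G'-G}\big)\dmu+\int\pair V\nu.
\end{equation*}
By Proposition~\ref{prop:dual}, $\widetilde\Phi(\cdot,\xi)$ is convex, and strictly convex near $G$. So the first integrand is positive wherever $G'\neq G$. Since $V>0$, the last term is positive unless $\nu=0$. Thus $u$ is a minimiser, and any other minimiser has the same distributional Hessian. Conversely, a minimiser that is an admissible symplectic potential is a critical point of $\widehat{\m{F}}$, and so it satisfies \eqref{eq:weak}.
\end{proof}

\end{document}
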